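\documentclass{amsart}
\usepackage[margin=30truemm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\rmd}{\mathrm{d}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Mp}{Mp}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}

\title[Three Gaussians and Pitt's inequality]{Three Gaussians and the Radial Pitt Inequality for Metaplectic Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Giacchi, Oliveira and Tierney that classifies Pitt inequalities with radial power weights for metaplectic operators. All ranks and all endpoint exponents are covered. In the hardest case, the admissible range is cut out by six strict inequalities. We show that each pair of them expresses the convergence, at zero and at infinity, of an integral produced by one Gaussian whose parameter varies along the singular directions. The converse of H\"older's inequality then yields all six conditions, already in strict form, with no sums of wave packets and no separate endpoint analysis.
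\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Pitt's inequality for the Fourier transform}
Let $\widehat g(\xi)=\int_{\bR^d}g(x)e^{-2\pi i\xi\cdot x}\rmd x$. Unless stated otherwise, $1\leq p,q\leq\infty$ and $\alpha,\beta\geq0$, and a prime denotes the conjugate exponent. The following classical result goes back to Pitt \cite{Pitt} and Stein \cite{Stein}; see \cite{BH,ST} for its history and for general weights.

\begin{theorem}[Pitt's inequality]\label{thm:classical}
There is $K<\infty$ such that
\begin{equation}\label{eq:classical}
\big\||\xi|^{-\beta}\widehat g\big\|_q\leq K\big\||x|^\alpha g\big\|_p,\qquad g\in\cS(\bR^d),
\end{equation}
if and only if either $(p,q,\alpha,\beta)=(1,\infty,0,0)$ or
\begin{equation}\label{eq:classicalrange}
1<p\leq q<\infty,\qquad \alpha<\frac d{p'},\qquad \beta<\frac dq,\qquad \alpha-\beta=d\Big(1-\frac1p-\frac1q\Big).
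\end{equation}
\end{theorem}

\subsection{Metaplectic operators}
The Fourier transform belongs to the metaplectic group $\Mp(n,\bR)$, as do the propagators of Schr\"odinger equations with real quadratic Hamiltonians. Each $\widehat S\in\Mp(n,\bR)$ lies over a symplectic matrix
\begin{equation}\label{eq:blocks}
S=\begin{pmatrix}A&B\\ C&D\end{pmatrix}\in\Sp(n,\bR),\qquad r:=\rank(B).
\end{equation}
Up to chirps and linear changes of variables, $\widehat S$ takes the Fourier transform in $r$ \emph{effective} variables and leaves $n-r$ \emph{singular} variables untouched. Giacchi \cite{G} used this structure to determine the unweighted $L^p$-$L^q$ bounds for $\widehat S$. Giacchi, Oliveira and Tierney \cite{GOT} then found the exact range of validity of
\begin{equation}\label{eq:main}
\big\||\xi|^{-\beta}\widehat Sf\big\|_q\leq K\big\||x|^\alpha f\big\|_p,\qquad f\in\cS(\bR^n).
\end{equation}

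\subsection{Present contributions}
The purpose of this note is a simpler proof of that result, \cite[Theorem 1.11]{GOT}.

\medskip\noindent
\textbf{The classification.} We abbreviate
\[
m=n-r,\qquad \delta=\frac1q-\frac1p,\qquad \kappa=1-\frac1p-\frac1q.
\]

\begin{definition}[\cite{GOT}]\label{def:adm}
The datum $(p,q,\alpha,\beta,r,n)$ is \emph{Pitt-admissible} in the following four cases.
\begin{enumerate}[(i)]
\item $r=0$, $p=q$ and $\alpha=\beta=0$.
\item $r=n$, and either $(p,q,\alpha,\beta)=(1,\infty,0,0)$ or \eqref{eq:classicalrange} holds with $d=n$.
\item $1\leq r<n$, $1<p=q<\infty$, $\alpha-\beta=r\kappa$ and $\alpha+\beta<r$.
\item $1\leq r<n$, $q<p$ and
\begin{equation}\label{eq:six}
|\alpha-\beta-r\kappa|<m\delta,\qquad m\delta+r\max\{\delta,|\kappa|\}<\alpha+\beta<r+n\delta.
\end{equation}
\end{enumerate}
\end{definition}

\begin{theorem}[Giacchi, Oliveira and Tierney]\label{thm:main}
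Let $\widehat S\in\Mp(n,\bR)$. Then \eqref{eq:main} is valid for some $K<\infty$ exactly when $(p,q,\alpha,\beta,r,n)$ is Pitt-admissible. In addition, if $B=O$, $\gamma\in\bR$ and $0<p<\infty$, then
\begin{equation}\label{eq:extra}
\big\||x|^\gamma\widehat Sf\big\|_p\leq|\det A|^{\frac1p-\frac12}\max\{\sigma_{\max}(A)^\gamma,\sigma_{\min}(A)^\gamma\}\big\||x|^\gamma f\big\|_p,
\end{equation}
where $\sigma_{\max}(A)$ and $\sigma_{\min}(A)$ are the extreme singular values of $A$.
\end{theorem}

\noindent
\textbf{What is simplified.}
Most of the proof in \cite{GOT} goes into the necessity of \eqref{eq:six}, which consists of six linear inequalities. Five are obtained there by rescaling bump functions. The sixth needs a large family of translated and modulated wave packets, with control of their tails. These tests give non-strict inequalities, and two superposition arguments over many scales are then needed to exclude equality.

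We test instead on
\[
f(x,u)=h(u)\,e^{-\pi z(|u|)|x|^2},\qquad (x,u)\in\bR^r\times\bR^m,
\]
and leave the amplitude $h$ arbitrary. Pitt's inequality becomes an $L^p$-$L^q$ bound for a pointwise multiplier acting on $h$, so the multiplier must lie in $L^{1/\delta}(\bR^m)$. For the three choices
\[
z(t)=t^{-2}+i,\qquad z(t)=(1+i)t^{2},\qquad z(t)=(1+i)t^{-2},
\]
a single computation bounds the multiplier below by the minimum of two powers of $|u|$. Integrability at zero and at infinity gives two strict inequalities for each choice, and together they are \eqref{eq:six}. The same multiplier argument rules out $q>p$ and handles necessity when $p=q$ and when $r=0$, each of which has its own argument in \cite{GOT}. Finally, a short matrix factorisation reduces $\widehat S$ to the partial Fourier transform for all ranks at once. It takes the place of the integral representation, oblique projections and Jacobian computations of \cite{GOT}.

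\medskip\noindent
\textbf{What is borrowed.}
The sufficiency argument for the partial Fourier transform is that of \cite[Section 4.2]{GOT} in shorter notation. In particular, our $\theta$ is the reciprocal of the critical exponent $s_*$ found there. Complex Gaussians are a textbook device for disproving the Hausdorff-Young inequality when $p>2$. Lemma~\ref{lem:fibres} is an elementary instance of a known principle: an operator acting fibre by fibre maps $L^p$ to $L^q$ precisely when its fibre norms lie in $L^{1/\delta}$; see Evseev and Menovschikov \cite{EM}. Lemma~\ref{lem:bruhat} is the Bruhat decomposition, see \cite{Rao}, and related factorisations are applied to boundedness problems in \cite{FS,G}. Our contribution is the proof of necessity obtained by combining the fibre principle with the three Gaussians.

All of these steps are proved below, and no result of \cite{GOT} is assumed. As in \cite{GOT}, Theorem~\ref{thm:classical} enters only in cases (ii) and (iii). It is quoted there without proof; we recall a proof in an appendix, which the reader who knows the theorem can skip.

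\medskip\noindent
\textbf{Outline.}
Section~\ref{sec:prelim} contains the multiplier lemma and the factorisation. Section~\ref{sec:partial} treats the partial Fourier transform, and Section~\ref{sec:meta} deduces Theorem~\ref{thm:main}. Appendix~\ref{app} concerns the classical inequality.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and pointwise multipliers}
The constants implicit in $\lesssim$, $\gtrsim$ and $\approx$ depend only on the exponents, the dimensions and the symplectic matrices involved. We read $L^{1/\delta}$ as $L^\infty$ when $\delta=0$. We need the converse of H\"older's inequality in the following form.

\begin{lemma}\label{lem:holder}
Let $m\geq1$, and let $V,W$ be positive continuous functions on $\Omega=\bR^m\setminus\{0\}$. If $\|Wh\|_q\leq K\|Vh\|_p$ for all $0\leq h\in C_c^\infty(\Omega)$, then $q\leq p$ and $\|W/V\|_{1/\delta}\leq K$.
\end{lemma}

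\begin{proof}
By mollification the hypothesis extends to $0\leq h\in C_c(\Omega)$. Replacing $h$ by $h/V$, we may assume $V=1$. A bump $h(u)=\psi((u-u_0)/\varepsilon)$ shrinking to $u_0\in\Omega$ gives
\[
\big(W(u_0)+o(1)\big)\,\varepsilon^{m\delta}\|\psi\|_q\leq K\|\psi\|_p,\qquad\varepsilon\to0.
\]
Hence $\delta\geq0$, and $W\leq K$ if $\delta=0$. If $\delta>0$, take a nonzero $\chi\in C_c(\Omega)$ with $0\leq\chi\leq1$, and put $h=\chi^{1/q}W^{1/(p\delta)}$ and $N=\int\chi W^{1/\delta}$. Then $\|Wh\|_q=N^{1/q}$ and $\|h\|_p\leq N^{1/p}$, also when $p=\infty$. Thus $N^\delta\leq K$, and we let $\chi$ increase to $1$.
\end{proof}

\subsection{The symplectic group}
Let $\Pi=\diag(I_r,O_{n-r})$ and
\[
J_r=\begin{pmatrix}I-\Pi&\Pi\\-\Pi&I-\Pi\end{pmatrix}.
\]
A real matrix $S$ as in \eqref{eq:blocks} is symplectic if $SJ_nS^\top=J_n$; in particular $AB^\top$ is then symmetric. Each $J_r$ is symplectic and orthogonal. We call a symplectic matrix \emph{lower triangular} if its upper right block vanishes. Such matrices form a group.

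\begin{lemma}\label{lem:bruhat}
If $S\in\Sp(n,\bR)$ and $\rank(B)=r$, then $S=L_1J_rL_2$ with $L_1,L_2\in\Sp(n,\bR)$ lower triangular.
\end{lemma}

\begin{proof}
For invertible $M,N$, the upper right block of $\diag(M,M^{-\top})\,S\diag(N^{-\top},N)$ is $MBN$. So we may assume $B=\Pi$. Then $Q=A\Pi$ is symmetric, and transposing $Q\Pi=Q$ gives $\Pi Q=Q$. Therefore
\[
S\begin{pmatrix}I&O\\-Q&I\end{pmatrix}J_r^{-1}
=\begin{pmatrix}A(I-\Pi)&\Pi\\ \ast&\ast\end{pmatrix}\begin{pmatrix}I-\Pi&-\Pi\\ \Pi&I-\Pi\end{pmatrix}
=\begin{pmatrix}\ast&O\\ \ast&\ast\end{pmatrix}.
\]
The second factor on the left is symplectic because $Q$ is symmetric, and the lemma follows.
\end{proof}

\subsection{The metaplectic group}
We use the following standard facts; see \cite[Chapter 9]{Gr}. Set $\rho(x,\xi)f(y)=e^{-i\pi x\cdot\xi}e^{2\pi i\xi\cdot y}f(y-x)$. A metaplectic operator over $S$ is a unitary $\widehat S$ on $L^2(\bR^n)$ satisfying
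\[
\widehat S\rho(x,\xi)\widehat S^{-1}=\rho(S(x,\xi)),\qquad x,\xi\in\bR^n.
\]
This relation determines $\widehat S$ up to a unimodular constant, which we ignore. Consequently $\widehat{S_1S_2}=\widehat S_1\widehat S_2$. Substitution in the relation shows that a lower triangular $L$ with left blocks $A,C$ acts by
\begin{equation}\label{eq:lower}
\widehat Lf(x)=|\det A|^{-1/2}e^{i\pi CA^{-1}x\cdot x}f(A^{-1}x),
\end{equation}
and that $\widehat{J_r}$ is the partial Fourier transform
\[
\cF_rf(\xi,u)=\int_{\bR^r}f(x,u)e^{-2\pi i\xi\cdot x}\rmd x,\qquad(\xi,u)\in\bR^r\times\bR^m.
\]
Here $\cF_0$ is the identity and $\cF_n$ is the Fourier transform.

\section{Radial Pitt's inequality for partial Fourier transforms}\label{sec:partial}

Throughout this section $1\leq r<n$.

\begin{theorem}\label{thm:partial}
The operator $\cF_r$ satisfies \eqref{eq:main} for some $K<\infty$ if and only if case \textup{(iii)} or \textup{(iv)} of Definition~\ref{def:adm} holds.
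\end{theorem}

On a fibre $\bR^r\times\{u\}$ with $|u|=t>0$, the radial weight is $w_t(x)=(t^2+|x|^2)^{1/2}$. Accordingly, we set
\[
R_t(g)=\frac{\|w_t^{-\beta}\,\widehat g\|_q}{\|w_t^{\alpha}\,g\|_p},\qquad g\in\cS(\bR^r)\setminus\{0\}.
\]

\begin{lemma}\label{lem:fibres}
\leavevmode
\begin{enumerate}[(a)]
\item If $\cF_r$ satisfies \eqref{eq:main}, then $q\leq p$ and
\[
\big\|R_{|u|}(g_{|u|})\big\|_{L^{1/\delta}(\bR^m)}\leq K
\]
for every smooth curve $(g_t)_{t>0}$ in $\cS(\bR^r)\setminus\{0\}$.
\item If $q\leq p$ and $R_t(g)\leq\Phi(t)$ for all $t$ and $g$, where $\Phi(|u|)\in L^{1/\delta}(\bR^m)$, then $\cF_r$ satisfies \eqref{eq:main}.
\end{enumerate}
\end{lemma}

\begin{proof}
For $h\in C_c^\infty(\bR^m\setminus\{0\})$, the function $f(x,u)=h(u)g_{|u|}(x)$ is Schwartz. For this $f$, inequality \eqref{eq:main} reads $\|Wh\|_q\leq K\|Vh\|_p$, where $W(u)$ and $V(u)$ are the numerator and denominator of $R_{|u|}(g_{|u|})$. Both are positive and continuous for $u\neq0$, so Lemma~\ref{lem:holder} gives (a). For (b), take the $L^q$ norm in $u$ of
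\[
\big\|w_{|u|}^{-\beta}\,\cF_rf(\cdot,u)\big\|_q\leq\Phi(|u|)\,\big\|w_{|u|}^\alpha f(\cdot,u)\big\|_p
\]
and apply H\"older's inequality with $1/q=\delta+1/p$.
\end{proof}

Next we rewrite the admissibility conditions. If $p=q$ and $\alpha-\beta=r\kappa$, each of $\alpha<r/p'$ and $\beta<r/p$ is equivalent to $\alpha+\beta<r$. By Theorem~\ref{thm:classical}, therefore,
\begin{equation}\label{eq:iii}
\text{(iii) holds}\iff p=q\text{ and \eqref{eq:classical} holds on }\bR^r\text{ for some }K.
\end{equation}

If $q<p$, define $\theta$ by $2r\theta=r+\alpha+\beta-n\delta$, and consider the open, possibly empty, intervals
\[
(a_1,b_1)=\Big(\frac12,\,1\Big),\qquad
(a_2,b_2)=\Big(\frac1p,\,\frac1p+\frac\alpha r\Big),\qquad
(a_3,b_3)=\Big(\frac1{q'},\,\frac1{q'}+\frac\beta r\Big).
\]
For $j=1,2,3$, the inequalities $0<2r(\theta-a_j)<2r(b_j-a_j)$ read
\[
0<\alpha+\beta-n\delta<r,\qquad
0<\alpha+\beta-m\delta+r\kappa<2\alpha,\qquad
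0<\alpha+\beta-m\delta-r\kappa<2\beta.
\]
These are the six inequalities in \eqref{eq:six}. Thus, for $q<p$,
\begin{equation}\label{eq:iv}
\text{(iv) holds}\iff a_j<\theta<b_j\quad\text{for }j=1,2,3.
\end{equation}
Both directions of the proof involve the powers
\[
E_\tau(t)=t^{\,r(2\tau-\frac1p-\frac1{q'})-\alpha-\beta}=t^{\,2r(\tau-\theta)-m\delta}.
\]
For $a\leq b$, polar coordinates give
\[
\int_{\bR^m}\min\{E_a(|u|),E_b(|u|)\}^{1/\delta}\,\rmd u\approx\int_0^1t^{2r(b-\theta)/\delta}\frac{\rmd t}t+\int_1^\infty t^{2r(a-\theta)/\delta}\frac{\rmd t}t,
\]
and so
\begin{equation}\label{eq:integrable}
\min\{E_a(|u|),E_b(|u|)\}\in L^{1/\delta}(\bR^m)\iff a<\theta<b.
\end{equation}

\subsection{Necessity}
Assume that $\cF_r$ satisfies \eqref{eq:main}. By Lemma~\ref{lem:fibres}(a), $q\leq p$.

\medskip\noindent
\textbf{Step 1 ($p=q$).}
Lemma~\ref{lem:fibres}(a) with a constant curve $g_t=g$ gives $\|w_t^{-\beta}\widehat g\|_p\leq K\|w_t^\alpha g\|_p$ for all $t>0$. As $t\downarrow0$, the weight $w_t^{-\beta}$ increases to $|\xi|^{-\beta}$, while $w_t^\alpha g\to|x|^\alpha g$ in $L^p$ by the rapid decay of $g$, also when $p=\infty$. Hence \eqref{eq:classical} holds on $\bR^r$, and \eqref{eq:iii} gives (iii).

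\medskip\noindent
\textbf{Step 2 ($q<p$).}
For $X,Y>0$, let
\[
g(x)=e^{-\pi z|x|^2},\qquad z=X^{-2}(1+iXY),\qquad\text{so that}\quad\widehat g(\xi)=z^{-r/2}e^{-\pi|\xi|^2/z}.
\]
Since $|g(Xy)|=e^{-\pi|y|^2}$ and $w_t(Xy)\leq(t+X)w_1(y)$, we have $\|w_t^\alpha g\|_p\lesssim X^{r/p}(t+X)^\alpha$. Moreover $\operatorname{Re}(1/z)=X^2/(1+X^2Y^2)\leq Y^{-2}$. On the ball $|\xi|\leq Y$ we therefore have
\[
|\widehat g(\xi)|\geq e^{-\pi}X^r(1+XY)^{-r/2},\qquad w_t(\xi)\leq t+Y.
\]
Restricting the numerator of $R_t(g)$ to this ball, we obtain
\begin{equation}\label{eq:gauss}
R_t(g)\gtrsim\frac{X^{r/p'}\,Y^{r/q}}{(1+XY)^{r/2}\,(t+X)^\alpha\,(t+Y)^\beta},\qquad t,X,Y>0.
\end{equation}
We now let $X$ and $Y$ depend on $t$ in three ways.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c}
j&(X,Y)&\text{right-hand side of \eqref{eq:gauss}, up to constants}\\ \hline
1&(t,\,t)&t^{\,r\delta-\alpha-\beta}\min\{1,t^{r}\}\\
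2&(1/t,\,t)&t^{-r\kappa-\alpha-\beta}\min\{1,t^{2\alpha}\}\\
3&(t,\,1/t)&t^{\,r\kappa-\alpha-\beta}\min\{1,t^{2\beta}\}
\end{array}
\]
The last entry of row $j$ is
\[
E_{a_j}(t)\min\{1,t^{2r(b_j-a_j)}\}=\min\{E_{a_j}(t),E_{b_j}(t)\}.
\]
Each row defines a smooth curve of Gaussians, so Lemma~\ref{lem:fibres}(a) shows that this function of $t=|u|$ belongs to $L^{1/\delta}(\bR^m)$. By \eqref{eq:integrable}, $a_j<\theta<b_j$ for $j=1,2,3$, and \eqref{eq:iv} gives (iv).

\subsection{Sufficiency}
In both cases we apply Lemma~\ref{lem:fibres}(b).

\medskip\noindent
\textbf{Step 1 ($p=q$).}
Assume (iii). Since $w_t(x)\geq|x|$, it follows from \eqref{eq:iii} that $R_t(g)\leq K$ for all $t$ and $g$. We take $\Phi=K$.

\medskip\noindent
\textbf{Step 2 ($q<p$).}
Assume (iv). Let $\tau$ lie in all three intervals $(a_j,b_j)$, and put
\[
\frac1s=\tau,\qquad\frac1{s_1}=\tau-\frac1p,\qquad\frac1{s_2}=\tau-\frac1{q'}=\frac1q-\frac1{s'}.
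\]
The three conditions on $\tau$ say that $1<s<2$, $0<r/s_1<\alpha$ and $0<r/s_2<\beta$. In particular $\|w_t^{-\alpha}\|_{s_1}\approx t^{r/s_1-\alpha}$ and $\|w_t^{-\beta}\|_{s_2}\approx t^{r/s_2-\beta}$. The Hausdorff-Young inequality $\|\widehat g\|_{s'}\leq\|g\|_s$ and two applications of H\"older's inequality give
\[
\|w_t^{-\beta}\widehat g\|_q\leq\|w_t^{-\beta}\|_{s_2}\|g\|_s\leq\|w_t^{-\beta}\|_{s_2}\|w_t^{-\alpha}\|_{s_1}\|w_t^\alpha g\|_p\approx E_\tau(t)\,\|w_t^\alpha g\|_p.
\]
By \eqref{eq:iv}, we may use this with some $\tau=a<\theta$ and with some $\tau=b>\theta$. Hence $R_t(g)\lesssim\min\{E_a(t),E_b(t)\}$, and \eqref{eq:integrable} completes the proof of Theorem~\ref{thm:partial}. \qed

\section{Pitt inequalities for metaplectic operators}\label{sec:meta}

\subsection{Proof of Theorem \ref{thm:main}}
Let $L$ be lower triangular with upper left block $A$. By \eqref{eq:lower}, $\widehat L$ is a bijection of $\cS(\bR^n)$, and
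\[
\big\||x|^\gamma\widehat Lf\big\|_p=|\det A|^{\frac1p-\frac12}\big\||Ax|^\gamma f\big\|_p,\qquad\gamma\in\bR,\quad0<p\leq\infty.
\]
Since $\sigma_{\min}(A)|x|\leq|Ax|\leq\sigma_{\max}(A)|x|$, this proves \eqref{eq:extra}. It also shows that $\||x|^\gamma\widehat Lf\|_p\approx\||x|^\gamma f\|_p$. Now Lemma~\ref{lem:bruhat} gives $\widehat S=\widehat L_1\cF_r\widehat L_2$, so $\widehat S$ satisfies \eqref{eq:main} for some $K$ if and only if $\cF_r$ does.

\medskip\noindent
\textbf{Case 1 ($r=0$).}
Here $\cF_0$ is the identity, and (i) is clearly sufficient. Conversely, \eqref{eq:main} and Lemma~\ref{lem:holder} give $\delta\geq0$ and $|x|^{-\alpha-\beta}\in L^{1/\delta}(\bR^n)$. This forces $\delta=0$ and $\alpha+\beta=0$, which is (i).

\medskip\noindent
\textbf{Case 2 ($r=n$).}
Theorem~\ref{thm:classical} gives the range (ii).

\medskip\noindent
\textbf{Case 3 ($1\leq r<n$).}
Theorem~\ref{thm:partial} gives the ranges (iii) and (iv). \qed

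\appendix
\section{Proof of Theorem \ref{thm:classical}}\label{app}

The arguments in this appendix are standard. Put $\tau=1/p+\alpha/d$. The last relation in \eqref{eq:classicalrange} says that $\tau=1/q'+\beta/d$. Given this relation, each of $\alpha<d/p'$ and $\beta<d/q$ says that $\tau<1$.

\medskip\noindent
\textbf{Necessity.}
Replacing $g$ by $g_\lambda=\lambda^{d\tau}g(\lambda\,\cdot)$ preserves the right side of \eqref{eq:classical} and multiplies the left side by $\lambda^{d\tau-d/q'-\beta}$. Hence $\tau=1/q'+\beta/d$. Testing on a Gaussian shows that $|\xi|^{-\beta}\in L^q_{\mathrm{loc}}$.

If $q=\infty$, it follows that $\beta=0$, and so $\|g\|_1=\widehat g(0)\leq K\||x|^\alpha g\|_p$ for $g\geq0$. Lemma~\ref{lem:holder} gives $|x|^{-\alpha}\in L^{p'}(\bR^d)$, whence $p=1$ and $\alpha=0$.

If $q<\infty$, it follows that $\beta<d/q$, and so $\alpha<d/p'$ and $p>1$. To see that $p\leq q$, we use H\"ormander's argument \cite{Ho} with dilations in place of translations. Let $K_0>0$ be the best constant in \eqref{eq:classical} over $g\in C_c^\infty(\bR^d\setminus\{0\})$. For such $g$, set $G=|\xi|^{-\beta}\widehat g$. When $\lambda$ is large, $g$ and $g_\lambda$ have disjoint supports, and testing on their sum gives
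\[
\big\|G+\lambda^{-d/q}G(\cdot/\lambda)\big\|_q\leq2^{1/p}K_0\big\||x|^\alpha g\big\|_p.
\]
The left side tends to $2^{1/q}\|G\|_q$ as $\lambda\to\infty$, as one sees by approximating $G$ in $L^q$ by functions supported in annuli. Thus $2^{1/q}K_0\leq2^{1/p}K_0$, that is, $p\leq q$.

\medskip\noindent
\textbf{Sufficiency.}
The case $(1,\infty,0,0)$ is trivial, so assume \eqref{eq:classicalrange}. Then $2\tau=1-\delta+(\alpha+\beta)/d\geq1$. Equality forces $\alpha=\beta=0$ and $p=q=2$, which is Plancherel's theorem. Otherwise $s=1/\tau\in(1,2)$. We use three facts about Lorentz spaces, valid for $1\leq c\leq\infty$ \cite{Hu,ON}:
\begin{itemize}
\item the Fourier transform is bounded from $L^{s,c}$ to $L^{s',c}$ for $1<s<2$;
\item multiplication by $|x|^{-\gamma}$ is bounded from $L^{a,c}$ to $L^{b,c}$ if $1<b\leq a<\infty$ and $1/b=1/a+\gamma/d$;
\item $L^{a,a}=L^a$, and $L^{a,p}$ embeds in $L^{a,q}$ for $p\leq q$.
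\end{itemize}
Since $1/q=1/s'+\beta/d$ and $1/s=1/p+\alpha/d$, they give
\[
\big\||\xi|^{-\beta}\widehat g\big\|_q\lesssim\|\widehat g\|_{L^{s',q}}\lesssim\|g\|_{L^{s,q}}\lesssim\|g\|_{L^{s,p}}\lesssim\big\||x|^\alpha g\big\|_p,
\]
which is \eqref{eq:classical}. \qed

\end{document}
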